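\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pnum}{\mathbb{P}}
\newcommand{\Enum}{\mathbb{E}}
\newcommand{\Rnum}{\mathbb{R}}
\newcommand{\Znum}{\mathbb{Z}}
\newcommand{\Nnum}{\mathbb{N}}

\title{\textbf{A short proof of the limit theorem for generalized
density-dependent Markov chains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized density-dependent Markov chain (GDDMC) describes a reaction system
subject to occasional bursts of macroscopic size. Chen and Jia proved that such
chains converge in the Skorohod space to a piecewise-deterministic Markov process
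(PDMP) in the large-volume limit. We give a short, self-contained proof. When the
times and types of the bursts are prescribed, convergence follows from Kurtz's
Gronwall estimate. Fatou's lemma integrates over the prescribed data, and
conservation of probability turns the resulting inequality into an equality. No
martingale problem, tightness criterion or truncation of the burst rates is
involved. The proof also works under weaker hypotheses: continuous burst rates of
linear growth, and weakly convergent burst-size distributions.
\end{abstract}

\section{Introduction}
In a well-mixed vessel of volume $V$, each chemical reaction fires at a rate of
order $V$ and changes the concentrations by an amount of order $1/V$. Kurtz
\cite{kurtz} showed that the resulting density-dependent Markov chain follows an
ordinary differential equation when $V$ is large. His argument takes a few lines:
the chain solves that equation up to a small martingale, and Gronwall's inequality
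controls the error.

Gene expression adds a second kind of event. Proteins are often made in bursts,
which occur at a rate of order one and change the concentrations by an amount of
order one. The bursts survive in the limit, which is therefore a PDMP in the sense
of Davis \cite{davis}. Chen and Jia \cite{cj} introduced GDDMCs to describe this
situation and proved the corresponding limit theorem \cite[Theorem 3.5]{cj}. They
first show that the martingale problem for the limit is well posed, using a
compactification, a localization and a uniqueness theorem for L\'evy-type
operators. They then prove uniform convergence of the generators and apply a
general convergence theorem from \cite{ek}.

Related PDMP limits were obtained by Franz, Liebscher and Zeiser \cite{flz} and by
Crudu, Debussche, Muller and Radulescu \cite{cdmr}. The latter allow finitely many
macroscopic jump sizes, and argue by tightness, identification of the limit and
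truncation. The simplest earlier argument known to us is that of Huguet
\cite{huguet}, for a model with finitely many reactions and locally Lipschitz
rates, in which the concentrations have no macroscopic jumps. He drives the chain
and the limit by common Poisson random measures, bounds in $L^1$ the effect of slow
jumps made by only one of them, closes a joint Gronwall inequality for bounded
Lipschitz rates, and removes the boundedness by truncation. For bounded Lipschitz
rates this also gives a speed of convergence, which we do not obtain.

The proofs in \cite{cj,cdmr,huguet} all have to deal with a feedback: the path
determines the burst rates, and the bursts determine the path. Here we remove the
feedback at the start. We write the law of each process as an integral over
deterministic schedules of bursts, so that the burst rates appear only in a
nonnegative weight. For a fixed schedule, Kurtz's argument applies as it stands.
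Fatou's lemma then gives
\[
\liminf_{V\to\infty}\Enum G(X_V)\geq \Enum G(X)
\]
for continuous functionals $0\leq G\leq 1$, and the same inequality for $1-G$
finishes the proof. Thus we never compare the burst times of two processes, and we
need no bound, uniform in $V$, on the number of bursts, their sizes or the weights.
The only estimate on the approximation is the one that is already needed when there
are no bursts.

The ingredients are classical. The weight is the likelihood of a marked point
process \cite{jacod}. Xi \cite{xi} and Xi and Zhu \cite{xz} used such a weight to
remove the state dependence of switching rates in their work on strong Feller
properties. The step from a lower bound to a limit is the one behind Scheff\'e's
lemma \cite{scheffe}. We have not seen these ideas combined to prove a PDMP limit
theorem. No result of \cite{cj} is used below. The theorems of that paper on
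martingale problems and on ergodicity are not needed for our proof, and we do not
reprove them.

Section 2 describes the two processes and Section 3 states the results. Section 4
applies them to gene networks. Nonexplosion is proved in Section 5 and the limit
theorem in Section 6.

\section{Model}
We write $\Nnum=\{0,1,2,\ldots\}$ and use $\Rightarrow$ for weak convergence.
Limits in $V$ are taken along an arbitrary sequence tending to infinity.

Fix a finite set $\Gamma\subset\Znum^d\setminus\{0\}$ and an integer $N\geq1$. The
GDDMC $X_V$ is the continuous-time Markov chain on $E_V=V^{-1}\Nnum^d$ with initial
distribution $\nu_V$ and the following two kinds of transitions $x\to x+m/V$.
\begin{itemize}
\item A \emph{reaction} $m\in\Gamma$ has rate $\hat q_V(x,m)$. This rate is zero if
$x+m/V\notin E_V$.
\item A \emph{burst of type} $i\in\{1,\ldots,N\}$ with $m\in\Nnum^d\setminus\{0\}$
has rate $c_i(x)p_i(V,m)$.
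\end{itemize}
The explosion time of $X_V$ is denoted by $\zeta_V$. The following assumptions are
in force throughout.
\begin{itemize}
\item[(A1)] There are locally bounded functions $\beta_m:\Rnum_+^d\to\Rnum_+$,
$m\in\Gamma$, with $\beta_m(x)=0$ whenever $x_j=0$ and $m_j<0$ for some $j$, such
that
\[
\lim_{V\to\infty}\ \sup_{x\in E_V,\,|x|\leq R}
\big|V^{-1}\hat q_V(x,m)-\beta_m(x)\big|=0\qquad\text{for all }R>0.
\]
The vector field $F=\sum_{m\in\Gamma}m\beta_m$ is Lipschitz, with constant $L_F$.
\item[(A2)] Each $c_i:\Rnum_+^d\to\Rnum_+$ is continuous and grows at most
linearly.
\item[(A3)] The mass $a_{i,V}=\sum_{m}p_i(V,m)$ is finite and tends to $1$, and
\[
\mu_{i,V}:=a_{i,V}^{-1}\sum_{m}p_i(V,m)\,\delta_{m/V}\ \Rightarrow\ \mu_i,
\]
where $\mu_i$ is a probability measure on $\Rnum_+^d\setminus\{0\}$ with finite
mean.
\end{itemize}
We consider only $V$ so large that all $a_{i,V}$ are positive, and set
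$c_{i,V}=a_{i,V}c_i$. Bursts of type $i$ then occur at rate $c_{i,V}(x)$, and their
sizes have law $\mu_{i,V}$.

\begin{remark}
Assumption (A1) is the relaxed form of the condition on the reactions in \cite{cj},
and it includes the exact form $\hat q_V(x,m)=V\beta_m(x)$. Finiteness of $\Gamma$
is the hypothesis of \cite[Theorem 3.5]{cj}. As in the proof given there, it
applies to $\hat q_V$ as well as to $\beta_m$. Otherwise a reaction
$m=(\lceil V\rceil,0,\ldots,0)$ of rate one would change the limit without
affecting any $\beta_m$.
\end{remark}

In \cite{cj} the $c_i$ are Lipschitz, which implies (A2). In place of (A3), that
paper takes $\mu_i$ as above, sets $Q_{V,m}=\prod_j[m_j/V,(m_j+1)/V)$, and requires
\begin{equation}\label{cjcond}
\begin{split}
&\text{(a) }\sum_m|m|\,p_i(V,m)<\infty,\qquad
\text{(b) }\lim_{V\to\infty}a_{i,V}=1,\\
&\text{(c) }\lim_{V\to\infty}V^d\sup_{0<|m|\leq kV}
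\big|p_i(V,m)-\mu_i(Q_{V,m})\big|=0\quad\text{for all }k>0.
\end{split}
\end{equation}
The basic example is $p_i(V,m)=\mu_i(Q_{V,m})$. When $p_i(V,\cdot)$ and $\mu_i$ are
carried by a subspace of dimension $\tilde d$, the factor $V^d$ in (c) may be
replaced by $V^{\tilde d}$ \cite[Remark 2.1]{cj}.

\begin{lemma}\label{weak}
Either version of \eqref{cjcond} implies (A3).
\end{lemma}

\begin{proof}
Let $f$ be continuous with compact support in $\Rnum_+^d$. By bounded convergence,
\[
\sum_{m\neq0}f(m/V)\mu_i(Q_{V,m})
=\int f(\lfloor Vy\rfloor/V)\,1_{\{\lfloor Vy\rfloor\neq0\}}\,\mu_i(dy)
\longrightarrow\int f\,d\mu_i.
\]
By (c), replacing $\mu_i(Q_{V,m})$ with $p_i(V,m)$ changes the sum by $o(1)$,
because only $O(V^d)$ indices contribute, or $O(V^{\tilde d})$ in the second
version. With (b) this gives vague convergence of the probability measures
$\mu_{i,V}$ to the probability measure $\mu_i$, hence weak convergence.
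\end{proof}

We now recall the limit process $X$. Since $F$ is Lipschitz and $F_j(x)\geq0$ when
$x_j=0$, the equation $\dot x=F(x)$ has a global flow $\phi(t,x)$ on $\Rnum_+^d$.
Put $c=\sum_ic_i$. The process starts with distribution $\nu$ and follows the flow
between its burst times $T_1<T_2<\cdots$. From its position $x$ at time $T_0=0$, or
just after a burst, it waits longer than $t$ with probability
$\exp(-\int_0^tc(\phi(s,x))ds)$. The next burst has type $i$ with probability
$c_i/c$, evaluated just before the burst, and it then adds a vector with law
$\mu_i$. In other words, the waiting time $t$, the type $i$ and the size $z$ of the
next burst have joint law
\begin{equation}\label{step}
c_i(\phi(t,x))\exp\Big(-\int_0^tc(\phi(s,x))\,ds\Big)\,dt\,\mu_i(dz).
\end{equation}
This defines $X$ up to the time $T_\infty=\lim_nT_n$.

\section{Results}
For $T>0$, let $D_T$ be the set of c\`adl\`ag paths $y:[0,T]\to\Rnum_+^d$, with the
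$\sigma$-field generated by the coordinates, and let
$\|y\|=\sup_{t\leq T}|y(t)|$. A function on $D_T$ is applied to a process by
restricting the process to $[0,T]$. The space $D(\Rnum_+,\Rnum_+^d)$ carries the
Skorohod topology.

The first theorem says that the processes have paths in this space.

\begin{theorem}\label{nonexplosion}
The process $X$ is nonexplosive. If $\hat q_V(x,m)=V\beta_m(x)$ and condition (a)
in \eqref{cjcond} holds, then $X_V$ is nonexplosive as well.
\end{theorem}

\begin{proof}
See Section 5.
\end{proof}

The second is the limit theorem.

\begin{theorem}\label{main}
Suppose that $\nu_V\Rightarrow\nu$. Let $T>0$, and let $G:D_T\to\Rnum$ be bounded,
measurable and continuous for $\|\cdot\|$. Then
\begin{equation}\label{limit}
\lim_{V\to\infty}\Enum\big[G(X_V);\,\zeta_V>T\big]=\Enum G(X).
\end{equation}
In particular, if the chains $X_V$ are nonexplosive, then $X_V\Rightarrow X$ in
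$D(\Rnum_+,\Rnum_+^d)$.
\end{theorem}

\begin{proof}
See Section 6.
\end{proof}

\begin{remark}
By Lemma \ref{weak}, Theorem \ref{main} contains \cite[Theorem 3.5]{cj}, with all
the relaxed conditions allowed there. That statement regards $X_V$ as a random
element of $D(\Rnum_+,\Rnum_+^d)$, so it presupposes nonexplosion, which Theorem
\ref{nonexplosion} supplies for exact reaction rates. Under (A1) alone the chain
can explode: take $d=1$, $\Gamma=\{1\}$, $\hat q_V(x,1)=1+x^2$ and $\beta_1=0$.
Formula \eqref{limit} covers this case too, and the choice $G=1$ shows that
$\Pnum(\zeta_V>T)\to1$.
\end{remark}

\section{Applications in gene regulatory networks}
Consider the network of $d$ genes in \cite[Section 5]{cj}. Each copy of protein $i$
decays at rate $r_i$, so that $F_i(x)=-r_ix_i$. Gene $i$ fires at the rate
\[
c_i(x)=\frac{s_i+\sum_{j\in A_i}x_j^{\kappa_{ji}}}
{1+\sum_{j\in A_i}x_j^{\kappa_{ji}}+\sum_{j\in I_i}x_j^{\gamma_{ji}}},
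\]
where $s_i\geq0$, and $A_i$ and $I_i$ are its sets of activators and inhibitors. A
firing adds $m\in\Nnum$ copies of protein $i$ with the negative binomial
probability
\[
\frac{\alpha_i(\alpha_i+1)\cdots(\alpha_i+m-1)}{m!}\,
\theta_i^m(1-\theta_i)^{\alpha_i},\qquad\theta_i=\frac{V}{V+\lambda_i}.
\]
The choice $d=1$, $\alpha_1=1$ gives the usual single-gene model with geometric
bursts.

\begin{corollary}
Let $\kappa_{ji}$, $\gamma_{ji}$, $\alpha_i$ and $\lambda_i$ be any positive
numbers, and let $\mu_i$ be the gamma law with shape $\alpha_i$ and rate
$\lambda_i$ on the $i$th coordinate axis. If $\nu_V\Rightarrow\nu$, then
$X_V\Rightarrow X$ in $D(\Rnum_+,\Rnum_+^d)$.
\end{corollary}

\begin{proof}
The reaction rates are exact, the $c_i$ are bounded and continuous, and the burst
sizes have finite means. The probability of $m=0$ tends to zero, and the Laplace
transform of $m/V$ is
\[
\Big(\frac{\lambda_i}{\lambda_i+V(1-e^{-s/V})}\Big)^{\alpha_i}
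\longrightarrow\Big(\frac{\lambda_i}{\lambda_i+s}\Big)^{\alpha_i}.
\]
Hence (A3) holds, and Theorems \ref{nonexplosion} and \ref{main} apply.
\end{proof}

\begin{remark}
The weaker hypotheses matter here. A Hill exponent below one generally makes $c_i$
non-Lipschitz. Also, for $\alpha_i=1/2$, the probability of $m=1$ and the gamma
mass of $[1/V,2/V)$ are asymptotic to $\frac12(\lambda_i/V)^{1/2}$ and
$\frac{2(\sqrt2-1)}{\sqrt\pi}(\lambda_i/V)^{1/2}$ respectively. So condition (c) in
\eqref{cjcond} fails, even with $\tilde d=1$.
\end{remark}

\section{Proof of Theorem \ref{nonexplosion}}
We begin with $X$. Take independent variables $\sigma_n$ and $\eta_{n,i}$, where
$\sigma_n$ is exponential with mean one and $\eta_{n,i}$ has law $\mu_i$. We may
construct $X$ so that the $n$th burst occurs when $\int_{T_{n-1}}^tc(X(s))ds$
reaches $\sigma_n$, and has size $\eta_{n,i}$ if its type is $i$. By the strong law
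of large numbers, $B_n=\sum_{k\leq n}\sum_i|\eta_{k,i}|$ is almost surely $O(n)$.
On the event $\{T_\infty<\infty\}$, Gronwall's inequality gives
\[
\sup_{t<T_n}|X(t)|\leq\big(|X(0)|+B_n+|F(0)|T_\infty\big)e^{L_FT_\infty}=O(n).
\]
By (A2), there is then a finite random $K$ such that
$\sigma_n\leq Kn(T_n-T_{n-1})$ for all $n$, and so
$\sum_n\sigma_n/n\leq KT_\infty<\infty$. This has probability zero, since
$\Enum\exp(-\sum_n\sigma_n/n)=\prod_n\frac{n}{n+1}=0$.

The second assertion, which is not used in Section 6, follows from the usual
Lyapunov argument. Let $q_V(x,y)$, $y\neq x$, be the transition rates of $X_V$, let
$S_n$ be its jump times, and put $w(x)=1+x_1+\cdots+x_d$. The linear growth of $F$
and $c_i$, together with (a), gives $\sum_yq_V(x,y)[w(y)-w(x)]\leq Cw(x)$ for some
$C=C(V)>0$. Hence
\[
\Enum_x\big[e^{-CS_1}w(X_V(S_1))\big]
=\frac{\sum_yq_V(x,y)w(y)}{C+\sum_yq_V(x,y)}\leq w(x).
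\]
From any starting point, $e^{-CS_n}w(X_V(S_n))$, read as zero if $S_n=\infty$, is
therefore a nonnegative supermartingale, and it is almost surely bounded. On
$\{\zeta_V<\infty\}$ the chain would thus stay in a finite set, where its rates are
bounded and it cannot explode. \qed

\section{Proof of Theorem \ref{main}}
Fix $T>0$. A \emph{schedule} is a list $h=(t_1,i_1;\ldots;t_n,i_n)$ of times
$0<t_1<\cdots<t_n\leq T$ and types $i_k\in\{1,\ldots,N\}$, with $n\geq0$. We write
$\int dh$ for summation over $n$ and the types, combined with Lebesgue integration
over the times. The empty schedule has mass one.

Given $h$, take random vectors
\[
(\xi_0,\ldots,\xi_n)\sim\nu\otimes\mu_{i_1}\otimes\cdots\otimes\mu_{i_n},\qquad
(\xi_{V,0},\ldots,\xi_{V,n})\sim
\nu_V\otimes\mu_{i_1,V}\otimes\cdots\otimes\mu_{i_n,V}.
\]
Let $Y^h$ start at $\xi_0$, jump by $\xi_k$ at each time $t_k$, and otherwise
follow the flow $\phi$. Let $Y_V^h$ start at $\xi_{V,0}$, jump by $\xi_{V,k}$ at
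each time $t_k$, and otherwise perform only reactions, with rates $\hat q_V$.
Neither process depends on the functions $c_i$. These enter through the weight
\[
W^h(y)=\prod_{k=1}^nc_{i_k}(y(t_k-))\,
\exp\Big(-\sum_{i=1}^N\int_0^Tc_i(y(s))\,ds\Big),\qquad y\in D_T,
\]
and the weight $W_V^h$ obtained by writing $c_{i,V}$ for $c_i$. If $Y_V^h$ explodes
by time $T$, we set $(GW_V^h)(Y_V^h)=0$ and $\|Y_V^h-Y^h\|=\infty$.

The first lemma rewrites the definitions of $X$ and $X_V$.

\begin{lemma}\label{formula}
For every measurable $G:D_T\to\Rnum_+$,
\[
\Enum G(X)=\int\Enum\big[(GW^h)(Y^h)\big]\,dh,\qquad
\Enum\big[G(X_V);\,\zeta_V>T\big]=\int\Enum\big[(GW_V^h)(Y_V^h)\big]\,dh.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{nonexplosion}, $X$ has finitely many bursts in $[0,T]$. Multiply
\eqref{step} over these bursts, and then by the probability of no further burst up
to time $T$. The initial point $z_0$, the schedule $h$ and the sizes
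$z_1,\ldots,z_n$ are seen to have joint law
\[
W^h(y)\,\nu(dz_0)\,\mu_{i_1}(dz_1)\cdots\mu_{i_n}(dz_n)\,dh,
\]
where $y$ is the path they determine. This is the first identity.

For $X_V$, label each transition by the reaction or burst type that caused it.
Since holding times are exponential, the density of a labelled path with finitely
many transitions in $[0,T]$ is the product of its initial probability, the rates of
its transitions, and the exponential of minus the integrated total rate. The
reference measure is Lebesgue measure for the times and counting measure for the
other data. For a path $y$ with schedule $h$, burst sizes $z_k$, and reactions
$m_l$ at times $s_l$, this density equals $W_V^h(y)$ multiplied by
\[
\nu_V(\{y(0)\})\,\prod_k\mu_{i_k,V}(\{z_k\})\,\prod_l\hat q_V(y(s_l-),m_l)\,
\exp\Big(-\sum_{m\in\Gamma}\int_0^T\hat q_V(y(s),m)\,ds\Big).
\]
For fixed $h$, the displayed expression is the density of $Y_V^h$, by the same rule
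applied between consecutive times $t_k$. Tonelli's theorem, with the integration
over $h$ performed last, gives the second identity.
\end{proof}

The second lemma is Kurtz's law of large numbers \cite{kurtz} with an additive
input. We include its proof.

\begin{lemma}\label{lln}
Suppose that $\nu_V\Rightarrow\nu$. For each schedule $h$, the processes $Y_V^h$
and $Y^h$ can be realized on one probability space so that $\|Y_V^h-Y^h\|\to0$ in
probability.
\end{lemma}

\begin{proof}
We drop the index $h$. By (A3) and the Skorohod representation theorem in Euclidean
space, we may assume that $\xi_{V,k}\to\xi_k$ almost surely for $0\leq k\leq n$.
After conditioning on these vectors, and by bounded convergence, it suffices to
treat the case where they are deterministic. Then $Y$ is deterministic, and
\[
Y(t)=u(t)+\int_0^tF(Y(s))\,ds,\qquad u(t)=\xi_0+\sum_{t_k\leq t}\xi_k.
\]
Define $u_V$ in the same way from the $\xi_{V,k}$, so that $\|u_V-u\|\to0$.

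Let $R=\|Y\|+1$ and $\tau=\inf\{t\leq T:|Y_V(t)|>R\}$, with $\inf\emptyset=\infty$.
Before $\tau$ the chain stays in a finite set, so it makes finitely many
transitions in $[0,T\wedge\tau]$. Let $J_m(t)$ count the reactions $m$ up to time
$t\wedge\tau$. The compensated count
\[
\tilde J_m(t)=J_m(t)-\int_0^{t\wedge\tau}\hat q_V(Y_V(s),m)\,ds
\]
is a martingale, and
$\Enum\tilde J_m(T)^2=\Enum\int_0^{T\wedge\tau}\hat q_V(Y_V(s),m)ds=O(V)$ by (A1).
By Doob's inequality, $M_V=V^{-1}\sum_{m\in\Gamma}m\tilde J_m$ satisfies
$\Enum\|M_V\|^2=O(1/V)$. With $F_V(x)=V^{-1}\sum_{m\in\Gamma}m\,\hat q_V(x,m)$, we
have
\[
Y_V(t)=u_V(t)+\int_0^tF_V(Y_V(s))\,ds+M_V(t),\qquad t\leq T\wedge\tau.
\]
Subtracting the equation for $Y$ and using Gronwall's inequality, we get
\[
\sup_{t\leq T\wedge\tau}|Y_V(t)-Y(t)|\leq e^{L_FT}
\Big(\|u_V-u\|+T\sup_{x\in E_V,\,|x|\leq R}|F_V(x)-F(x)|+\|M_V\|\Big).
\]
The right side tends to zero in probability. When it is less than one, we have
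$|Y_V(T\wedge\tau)|<R$. This forces $\tau>T$, and the left side is then
$\|Y_V-Y\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By linearity we may assume that $0\leq G\leq1$. Fix a schedule $h$. The $c_i$ are
continuous and $a_{i,V}\to1$, so $\|y_V-y\|\to0$ implies
$(GW_V^h)(y_V)\to(GW^h)(y)$. By Lemma \ref{lln}, the nonnegative variables
$(GW_V^h)(Y_V^h)$ therefore converge in probability to $(GW^h)(Y^h)$, and Fatou's
lemma gives
\[
\liminf_{V\to\infty}\Enum\big[(GW_V^h)(Y_V^h)\big]\geq\Enum\big[(GW^h)(Y^h)\big].
\]
This inequality involves only the laws of the processes, and it holds for every
$h$. Integrating over $h$, we obtain from Fatou's lemma and Lemma \ref{formula}
that
\[
\liminf_{V\to\infty}\Enum\big[G(X_V);\,\zeta_V>T\big]\geq\Enum G(X).
\]
The same bound applies to $1-G$. Hence
\[
\limsup_{V\to\infty}\Enum\big[G(X_V);\,\zeta_V>T\big]
\leq1-\liminf_{V\to\infty}\Enum\big[1-G(X_V);\,\zeta_V>T\big]\leq\Enum G(X),
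\]
which proves \eqref{limit}.

Finally, suppose that the $X_V$ are nonexplosive. Let $\rho$ be the Skorohod metric
on $D(\Rnum_+,\Rnum_+^d)$ defined in \cite[Section 3.5]{ek}. Taking the identity as
the time change in its definition shows that
\[
\rho(y,y')\leq\sup_{t\leq S}|y(t)-y'(t)|+e^{-S}\qquad\text{for every }S>0.
\]
Let $\Phi$ be bounded and $1$-Lipschitz for $\rho$, and put
$G(y)=\Phi(y(\cdot\wedge T))$. Then $G$ is measurable and $1$-Lipschitz for
$\|\cdot\|$, and $|\Phi-G|\leq e^{-T}$. By \eqref{limit},
\[
\limsup_{V\to\infty}\big|\Enum\Phi(X_V)-\Enum\Phi(X)\big|\leq2e^{-T}.
\]
Since $T$ is arbitrary and bounded Lipschitz functions determine weak convergence,
$X_V\Rightarrow X$.
\end{proof}

\end{document}
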